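# Gaussian global fluctuations of random permutations from $q$-Demazure products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keep each letter of the staircase word for the longest element of $S_n$ with probability $p$, and take the $q$-Demazure product of what remains. The resulting permutation is known to converge to a deterministic permuton. We prove the corresponding central limit theorem for all $p\in(0,1)$ and $q\in[0,1)$, including the Grothendieck random permutation ($q=0$). The centered height function, divided by $\sqrt{\log n}$, converges to a Gaussian white noise with an explicit variance density. In particular, smooth linear statistics have variance of order at most $\log n$. The main step is an asymptotic formula for the two-point covariance of the stochastic six-vertex model at all separations beyond the KPZ scale $n^{2/3}$.

## 1. Introduction

### 1.1. Overview

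Write $s_1,\dots,s_{n-1}$ for the adjacent transpositions in $S_n$.

**Definition 1.1.** Let $q\in[0,1)$. To form the *$q$-Demazure product* of a word in the $s_i$, start from the identity and read the letters in order. A letter that would create an inversion is applied. A letter that would remove one is applied with probability $q$ and skipped otherwise, independently of the past.

Fix $p\in(0,1)$. Throughout, $\sigma_n$ is the $q$-Demazure product of the random subword of
$$s_{n-1}(s_{n-2}s_{n-1})\cdots(s_1s_2\cdots s_{n-1})$$
that retains each letter independently with probability $p$.

For $q=0$, Morales, Panova, Petrov and Yeliussizov [MPPY] found the limiting permuton of $\sigma_n$. They also proved that its height function at one point has Tracy–Widom fluctuations of order $n^{1/3}$. Defant [Def] treated other words at $q=0$, and Tikhonov [Tik] found the permuton for $q>0$. For the underlying colored stochastic six-vertex model, Aggarwal, Corwin and Hegde [ACH] proved convergence to the Airy sheet in windows of side $n^{2/3}$.

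These results leave open how the permutation fluctuates as a whole. For a uniform permutation, a generic linear statistic $\sum_i\Phi(i/n,\sigma(i)/n)$ has variance of order $n$. We show that for $\sigma_n$ the order is $\log n$, and we identify the limit. The logarithm collects equal contributions from all dyadic distances between $n^{2/3}$ and $n$, so it cannot be read off from convergence in a KPZ window.

The closest earlier covariance results are Widom's $u^{-2}$ asymptotics for the Airy$_2$ process [Wid] and the fixed-time asymptotics of Gu and Pu for the KPZ equation [GP]. Separation of geodesics was used to bound covariances in [BBF], and mixed correlations of stationary two-species exclusion were studied in [FG].

### 1.2. Results

For integers $0\le x,t\le n$, the *height function* is
$$H_n(x,t)=\#\{i>x:\sigma_n(i)\le t\}.$$
Put $\kappa=(1-qp)/(1-p)$ and $\mathcal C=\{(x,t):t/\kappa<x<\kappa t\}$, and define
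$$\mathfrak h(x,t)=\frac{(\sqrt{\kappa t}-\sqrt x)^2}{\kappa-1}\ \text{ in }\mathcal C,\qquad \mathfrak h(x,t)=(t-x)^+\ \text{ elsewhere}.$$
By [MPPY, Tik], $n^{-1}H_n(nx,nt)\to\min(\mathfrak h(x,t),1-x)$. Let
$$\mathcal L=\{(x,t)\in\mathcal C\cap(0,1)^2:\mathfrak h(x,t)<1-x\},\qquad W(x,t)=\tfrac83\,\mathfrak h(x,t)\,\mathfrak h(t,x)\,\mathbf 1_{\mathcal L}(x,t).$$
In $\mathcal L$, the two factors $\mathfrak h$ are the masses that the limiting permuton gives to $[x,1]\times[0,t]$ and $[0,x]\times[t,1]$.

**Theorem 1.2 (Main result).** *Fix $p\in(0,1)$ and $q\in[0,1)$. For a bounded measurable $f:[0,1]^2\to\mathbb R$, let*
$$F_n(f)=\iint f(x,t)\,(H_n-\mathbb EH_n)(\lfloor nx\rfloor,\lfloor nt\rfloor)\,dx\,dt .$$
*Then*
$$\frac{\operatorname{Var}F_n(f)}{\log n}\to\iint f^2W\qquad\text{and}\qquad\frac{F_n(f)}{\sqrt{\log n}}\Rightarrow\mathcal N\Big(0,\iint f^2W\Big).$$

By linearity the convergence is joint in finitely many $f$, so the limit field is $\sqrt W$ times white noise.

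**Corollary 1.3.** *For $\Phi\in C^2([0,1]^2)$, the centered sum $\sum_i\Phi(i/n,\sigma_n(i)/n)$, divided by $\sqrt{\log n}$, converges in law and in variance to $\mathcal N\big(0,\iint(\partial_x\partial_t\Phi)^2W\big)$.*

Indeed, $\Phi(x,t)+\int_0^x\int_t^1\partial_1\partial_2\Phi$ is a function of $x$ plus a function of $t$, so the centered sum equals $-F_n(\partial_x\partial_t\Phi)$. For example, Spearman's statistic $\sum_i i\,\sigma_n(i)$ is asymptotically normal with variance $\sim n^4\log n\iint W$. Nonlinear statistics, such as the number of inversions, are not treated here.

For the second result, define for $z=(x,t)\in\mathcal C$ and $\theta>0$
$$a(z)=\tfrac12\log\frac{\mathfrak h(x,t)}{\kappa\,\mathfrak h(t,x)},\qquad\psi_q(\theta)=\sum_{j\ge0}\frac{q^je^{-\theta}}{(1-q^je^{-\theta})^2}.$$
Note that $\psi_q(\theta)\sim\theta^{-2}$ as $\theta\to0$. We call $z=(x,t)$ and $z'=(x',t')$ *crossing* if $(x-x')(t-t')\le0$, and *nested* otherwise.

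**Theorem 1.4.** *Let $K\subset\mathcal L$ be compact, let $z_n,z_n'\in nK$ be crossing lattice points, and put $\theta_n=|a(z_n)-a(z_n')|$. If $n^{1/3}\theta_n\to\infty$, then*
$$\operatorname{Cov}\big(H_n(z_n),H_n(z_n')\big)=(1+o(1))\,\psi_q(\theta_n).$$
*The same holds for the height function of the stochastic six-vertex model with step data, for any compact $K\subset\mathcal C$.*

### 1.3. Strategy of proof

Each value $H_n(z)$ depends essentially only on the randomness near one segment of the pipe dream, its *characteristic*. Section 2 sets up the vertex model, and Section 3 compares it with stationary models. Section 4 proves this localization at every scale.

Nested pairs have disjoint characteristics and contribute $O(1)$ to $\operatorname{Var}F_n(f)$. For a crossing pair, shift-invariance moves the intersection of the characteristics to their common endpoint. The covariance then becomes an equilibrium quantity, the variance $\psi_q(\theta)$ of a stationary queue.

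In Section 5, summing $\theta^{-2}$ gives the logarithm. Since two segments meet only once, $F_n(f)$ is close to a sum of independent terms indexed by horizontal slabs. This gives normality.

## 2. From permutations to the stochastic six-vertex model

### 2.1. The vertex model

Each edge of $\mathbb Z^2$ carries at most one arrow, directed up or right. The *face* $(x,t)$ lies to the northeast of the vertex in column $x$ and row $t$. Attach an independent uniform variable $U\in[0,1]$ to each vertex.

Arrows are conserved at vertices, so a choice arises only for a lone incoming arrow. If it comes from the left, it goes straight when $U<p$. If it comes from below, it goes straight when $U<qp$. Otherwise it turns. All configurations are built from the same variables $U$.

A configuration in a quadrant is determined by the arrows on its left and bottom boundaries. Inclusion of boundary data implies inclusion of configurations. The *height* vanishes at the corner face, rises by one when we cross an arrow going up, and drops by one when we cross an arrow going right. Adding arrows on the left boundary raises the height, and adding them on the bottom lowers it.

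The *step configuration* has a full left boundary and an empty bottom. Let $h(o;y)$ be its height at the face $y$ when the corner is $o$. For $o=0$ we write $\eta$ for the configuration and $h(y)$ for its height. Put
$$\hat H(x,t)=h\big((0,n-t);(x,n)\big).$$
By [Tik, Section 2], forgetting colors identifies the array $H_n$ with the same array in the presence of a *wall*: an arrow that reaches a vertex $(i,i)$ is forced to turn up.

**Proposition 2.1** ([BB, BGW]; see also [Gal]).

1. *The arrays $(h(x,t))$ and $(h(t,x)+t-x)$ have the same law, and likewise for $\hat H$.*
2. *For crossing $z,z'$, the pairs $(\hat H(z),\hat H(z'))$, $(h(z),h(z'))$ and $(h(-z;0),h(-z';0))$ have the same law.*

The first equality in (2) is the shift-invariance of [BGW]. The color-position symmetry of [BB] says that the heights $h(o;y)$, with $o$ on the incoming and $y$ on the outgoing boundary of a rectangle, have a joint law invariant under the half-turn of the rectangle. This gives the second equality.

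Reflection in the diagonal, combined with exchanging arrows and empty edges, preserves the rules. This gives (1) for $h$, and together with the half-turn it gives (1) for $\hat H$.

### 2.2. Fast and slow arrows

Consider a finite word of *fast* and *slow* letters. An *update* at places $(l,l+1)$ swaps the pair fast–slow with probability $p$ and the pair slow–fast with probability $qp$. Label processes of this kind are a standard way to control second-class particles [BKS, LS, DH]. Our proof uses the $q$-exponential duality of ASEP [Sch].

**Lemma 2.2.** *Apply a fixed sequence of updates. Let $A_0(i)$ and $A(i)$ count the fast letters in places $\le i$ at the start and at the end.*

1. *$\mathbb P(A(i)\ge A_0(i)+j)\le2q^j$.*
2. *Suppose $A_0(i)=0$, and allow in addition $M$ insertions of fast letters at prescribed times and prescribed places $>i$. Then $\mathbb P(A(i-j)\ge1)\le(M+1)q^{j+1}/(1-q)$.*

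*The mirror statements, obtained by reversing the word and exchanging fast with slow, also hold.*

*Proof.* For $q=0$ fast letters never move left, so let $q>0$. For the current word put $Z(l)=q^{-A(l)}$ and
$$Y_l=Z(l)-Z(l-1)=(1-q)Z(l)\,\mathbf 1\{l\text{ is fast}\}.$$
Checking the four possible pairs shows that an update replaces $(Y_l,Y_{l+1})$, in conditional mean, by
$$\big((1-p)Y_l+qpY_{l+1},\ \ pY_l+(1-qp)Y_{l+1}\big).\tag{2.1}$$
This map is positive, conserves total mass, and fixes the vector $(q^{-l})_l$.

Initially the places $l\le i$ carry mass $Z_0(i)-1$, and $Y_l\le Z_0(i)(1-q)q^{i-l}$ for $l>i$. Evolving these two parts separately gives $\mathbb EZ(i)\le2Z_0(i)$. This proves (1).

For (2), the bound $\mathbb EY_l\le\mu(1-q)q^{i-l}$ for all $l$ holds initially with $\mu=1$ and survives updates. An insertion at $l>i$ shifts the later entries and divides them by $q$, which preserves their bounds. The new entry has mean
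$$(q^{-1}-1)\,\mathbb EZ(l-1)\le(q^{-1}-1)(1+\mu q^{i-l+1})\le(\mu+1)(1-q)q^{i-l}.$$
Hence $\mathbb EZ(i-j)-1\le(M+1)q^j$ at the end, and Markov's inequality applies. ∎

We work in a large finite box and process its vertices one at a time. The processed region is bounded by a down-right path of faces, the *front*. We list the edges it crosses from northwest to southeast, so each lies *before* or *after* a given face of the front.

Given configurations $\eta^1\subseteq\eta^2\subseteq\eta^3$, the arrows of $\eta^3\setminus\eta^1$ on the front form a word. Call a letter fast if it belongs to $\eta^2$. When two letters meet at a vertex, neither $\eta^1$ nor $\eta^3$ uses the variable $U$ there. So, conditionally on $(\eta^1,\eta^3)$, the word undergoes a fixed sequence of updates.

**Lemma 2.3.** *Let $h^1,h^2,h^3$ be the heights of $\eta^1\subseteq\eta^2\subseteq\eta^3$. Let $w$ be a face in or below the row of $z$, and put $\Delta h^i=h^i(z)-h^i(w)$. Then*
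$$\mathbb P\big(\Delta h^2\le\min(\Delta h^1,\Delta h^3)-j\big)\le2q^j.$$

*Proof.* Run the word from the row of $w$ to that of $z$. Let $i_0$ letters precede $w$ and $i$ letters precede $z$. Both numbers are determined by $(\eta^1,\eta^3)$. The event says that $A(i)\ge A_0(i_0)+(i-i_0)^++j$, which implies $A(i)\ge A_0(i)+j$. ∎

### 2.3. Monotonicity

Let $\mathcal F_s$ be generated by the variables $U$ in rows $\le s$.

**Lemma 2.4.**

1. *$\mathbb E[\hat H(z)\mid\mathcal F_s]$ is a $1$-Lipschitz function, in the supremum norm, of the corresponding height profile in row $s$.*
2. *Over any interval of rows, the increments of the martingales $\mathbb E[\hat H(z)\mid\mathcal F_s]$ and $\mathbb E[\hat H(z')\mid\mathcal F_s]$ have covariance between $0$ and $\operatorname{Cov}(\hat H(z),\hat H(z'))$.*
3. *$H_n(z)$ is stochastically dominated by $\hat H(z)$.*

*Proof.* The transition from one row to the next is stochastically monotone in the height profile (compare [Agg20, Proposition 2.6]). To see this, it suffices to raise the profile at one face. At an end of the row this adds or removes an arrow, and the common variables $U$ give an ordered coupling.

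At an interior face, raising the profile moves an arrow from a column $x$ to $x+1$. Rank the three outgoing edges of these two vertices from northwest to southeast. The table gives the probabilities that the indicated edge has rank $\ge2$ and rank $3$.

| Input from the left | Edge followed | Before the move | After the move |
|---|---|---|---|
| empty | the only arrow | $1-qp,\ \ (1-qp)p$ | $1,\ \ 1-qp$ |
| arrow | the only empty edge | $1,\ \ 1-p$ | $1-p,\ \ (1-p)qp$ |

So the outputs can be coupled with ordered heights. If the horizontal outputs differ, the higher profile has the extra arrow, which can only raise the heights in the rest of the row.

Part (1) follows, because the evolution commutes with adding constants. It also follows that sending a lone arrow right rather than up can only increase the conditional expectation of an increasing function of $\hat H(z)$. Applied at the wall, this gives (3), which also appears in [Tik].

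For (2), reveal the vertices one at a time. One of the two step configurations contains the other. Both martingales can therefore move at a vertex only when they see the same lone arrow, and then they move in the same direction. Thus every vertex contributes a nonnegative term to the covariance. ∎

## 3. Comparison with stationary models

Constants in $\lesssim$ and $\asymp$ may depend on $p,q$ and on the exponents $r,k$, which are arbitrary. All faces have coordinates $O(n)$. An event is *overwhelming* if it fails with probability $O(n^{-k})$ for every $k$. We write $\|\cdot\|_r$ for the $L^r$ norm and put $L=n^{1/100}$.

### 3.1. Stationary heights

For $a\in\mathbb R$ let
$$\rho=\frac{e^a}{1+e^a},\quad\varphi=\frac{\kappa e^a}{1+\kappa e^a},\quad\chi=\rho(1-\rho),\quad v=\frac{\varphi(1-\varphi)}{\chi},\quad\ell_a(x,t)=t\varphi-x\rho .$$
Then $|\chi'|\le\chi$, the speed $v$ decreases from $\kappa$ to $1/\kappa$, and
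$$\partial_a\ell_a(x,t)=\chi\,(vt-x),\qquad -v'/v=2(\varphi-\rho)\asymp\chi.\tag{3.1}$$
We have $\mathfrak h=\sup_a\ell_a$. For $z=(x,t)\in\mathcal C$ the supremum is attained at $a=a(z)$, where $v=x/t$ and
$$\mathfrak h(x,t)\,\mathfrak h(t,x)=xt\,(\varphi-\rho)^2.\tag{3.2}$$
Define the *size* $N(z)=\chi(a(z))^2t$ in $\mathcal C$, and $N(z)=0$ elsewhere. For $z\in\mathcal C$, the distance to $\partial\mathcal C$ is $\asymp\chi t=\sqrt{Nt}$, and $\min(\mathfrak h(x,t),\mathfrak h(t,x))\asymp N$.

For $a,b\in[-\infty,\infty]$, let $\xi_{a,b}$ have independent boundary arrows, with density $\varphi(a)$ on the left and $\rho(b)$ on the bottom. We couple these data monotonically. Let $g_{a,b}$ be the height, and write $\xi_a,g_a$ when $a=b$.

The configuration $\xi_a$ is stationary: on every front its edges are independent, with density $\varphi(a)$ if horizontal and $\rho(a)$ if vertical [Agg18]. This follows at each vertex from $\varphi(1-\rho)=\kappa\rho(1-\varphi)$.

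Bounds of the next kind are due to Landon and Sosoe [LS]. We give a proof because we need uniformity in $a$. Put
$$|(x,t)|_a=1+|\chi^2t|^{1/3}+|\chi(x-vt)|^{1/2}.$$

**Lemma 3.1.** *Uniformly in $a\in\mathbb R$ and in faces $z,w$, we have $\|g_a(z)-g_a(w)-\ell_a(z-w)\|_r\lesssim|z-w|_a$.*

*Proof.* Horizontal increments are binomial and satisfy the bound. By stationarity we may therefore take $w=0$ and $z=(x,t)$ with $|x-vt|\le1$. Let $d=|z|_a$ and $\varepsilon=1/(3d)$.

The height at $z$ is the number of arrows entering $[0,x]\times[0,t]$ on the left, minus the number leaving through the top. Tilting the left boundary from $b$ to $b'$ makes the model stationary. This gives the Rains–EJS identity [EJS, LS]
$$\mathbb E\exp\big((b'-b)\,g_{b,b'}(z)\big)=\exp\int_b^{b'}\ell_u(z)\,du .$$
By (3.1), $|\ell_u(z)-\ell_a(z)|\lesssim d$ for $|u-a|\le3\varepsilon$.

Call a tail of a height *tight* if, after subtracting $\ell_a(z)$ and dividing by $d$, it has a uniform exponential bound. The identity shows that $g_{a,a+\varepsilon}$ has a tight upper tail. For $|b-a|\le2\varepsilon$, it also shows that $g_{b,-\infty}\ge g_{b,b-\varepsilon}$ and $g_{\infty,b}\ge g_{b+\varepsilon,b}$ have tight lower tails. By Lemma 2.3 for $\xi_{a,-\infty}\subseteq\xi_{a,b}\subseteq\xi_{\infty,b}$, so do $g_a$ and $g_{a,a+2\varepsilon}$.

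For the upper tail of $g_a$, use $\xi_a\subseteq\xi_{a,a+\varepsilon}\subseteq\xi_{a,a+2\varepsilon}$. Given the outer two configurations, the initial letters are independent, and each is fast with probability at most $3/5$. So $\sup_i(A_0(i)-2i/3)$ has an exponential tail.

At the end, $i=g_a-g_{a,a+2\varepsilon}$ letters precede $z$, and $A(i)=g_a-g_{a,a+\varepsilon}$ of them are fast. By Lemma 2.2(1), $A(i)\le2i/3+E$, where $E$ has a uniform exponential tail. Hence $g_a\le3g_{a,a+\varepsilon}-2g_{a,a+2\varepsilon}+3E$, which has a tight upper tail. ∎

### 3.2. Step data

Fix $z\in\mathcal C$ with $N=N(z)\ge L$, and evaluate $\chi,v$ at $a=a(z)$. The *characteristic* is the segment from the corner to $z$. A point $w=(x_w,t_w)$ has *depth* and *offset*
$$m(w)=\chi^2(t_z-t_w),\qquad X(w)=\chi\,(x_w-vt_w).$$
Write $\Delta_wg=g(z)-g(w)$.

Let $\eta_\varepsilon=\xi_{\infty,a+\varepsilon}$ for $\varepsilon>0$, let $\eta_\varepsilon=\xi_{a+\varepsilon,-\infty}$ for $\varepsilon<0$, and let $\eta_0=\eta$. These configurations increase with $\varepsilon$. Denote their heights by $h_\varepsilon$.

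For $|u|\le1$ and a vector $y=(x,t)$, (3.1) gives, with $c_u\asymp1$,
$$\partial_u\ell_{a+u}(y)=-\frac{\chi(a+u)}\chi\big(\chi(x-vt)+c_uu\,\chi^2t\big),\qquad|y|_{a+u}\lesssim|y|_a+|u\chi^2t|^{1/2}.\tag{3.3}$$

**Lemma 3.2.** *Let $0<|\varepsilon|\le1$. On an overwhelming event, $h_\varepsilon(w)=g_{a+\varepsilon}(w)$ at every face $w$ where*
$$g_a(w)-g_{a+\varepsilon}(w)\ge\log^2n.\tag{3.4}$$
*Moreover, there is $c>0$ with the following property. If $0\le m(w)\le2N/3$ and $\operatorname{sgn}(\varepsilon)X(w)\ge-c|\varepsilon|N$, then (3.4) fails with probability $\lesssim(|\varepsilon|^3N)^{-k}$.*

*Proof.* For $\varepsilon>0$ use $\xi_a\subseteq\xi_{a+\varepsilon}\subseteq\eta_\varepsilon$. Let $i$ letters start on the left boundary. They include all slow letters. If $h_\varepsilon(w)\ne g_{a+\varepsilon}(w)$, the last slow letter lies after $w$, and by (3.4) its place is at least $i+\log^2n$. Apply the mirror of Lemma 2.2(2) and a union bound over $w$.

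For $\varepsilon<0$ use $\eta_\varepsilon\subseteq\xi_{a+\varepsilon}\subseteq\xi_a$. Now all fast letters start in places $>i$. A disagreement at $w$ puts the first of them in a place $\le i+1-\log^2n$, and Lemma 2.2(2) applies.

For the last claim assume $|\varepsilon|^3N\ge1$, and put $\lambda=|\varepsilon|N+|X(w)|$. By (3.3) and Lemma 3.1, the left side of (3.4) has mean $\gtrsim|\varepsilon|\lambda\ge N^{1/3}$ and centered $L^r$ norm $\lesssim\lambda^{1/2}$. Markov's inequality concludes. ∎

We record two further facts, for $0<|\varepsilon|\le1/2$ and $m(w)\ge0$. By (3.3), there is $C_0\ge1$ such that
$$\operatorname{sgn}(\varepsilon)X(w)\ge C_0|\varepsilon|m(w)\ \Longrightarrow\ \mathbb E\Delta_w(g_{a+\varepsilon}-g_a),\ \mathbb E\Delta_w(g_{a+2\varepsilon}-g_{a+\varepsilon})\gtrsim|\varepsilon X(w)|.\tag{3.5}$$
Next, suppose that $h_\varepsilon=g_{a+\varepsilon}$ and $h_{2\varepsilon}=g_{a+2\varepsilon}$ at both $w$ and $z$. Since $\eta_\varepsilon$ lies between $\eta$ and $\eta_{2\varepsilon}$, Lemma 2.3 shows that, outside an event of probability $2q^j$,
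$$\Delta_w(g_{a+2\varepsilon}-g_{a+\varepsilon})\ge3j\ \Longrightarrow\ \Delta_wh\le\Delta_wg_{a+\varepsilon}+j\le\Delta_wh_{2\varepsilon}-2j.\tag{3.6}$$

**Lemma 3.3.** *If $0\le m(w)\le2N/3$ and $|X(w)|\le N^{2/3}$, then $\|\Delta_wh-\ell_a(z-w)\|_r\lesssim|z-w|_a$.*

*Proof.* Let $d=|z-w|_a\le3N^{1/3}$, and let $s$ lie between a large constant and $N^{1/10}$. Put $\varepsilon=\min(c_0,s/d)$ for a small constant $c_0$, and $j=\lceil s^{1/2}d\rceil$. Let $w'$ be the first face in the row of $w$ with $X(w')\ge C_0sd^2$.

Lemma 3.2 applies in the following cases:

- at $z$ and $w$, with parameters $\pm\varepsilon$;
- at $z$ and $w'$, with parameters $\varepsilon$ and $2\varepsilon$;
- at $w$ and $w'$, with parameter $-\varepsilon/c_0$.

The offset conditions follow from $d^3\le27N$ when $\varepsilon=s/d$, provided $c_0$ is small, and from $d\le s/c_0$ otherwise. Since $\varepsilon^3N\gtrsim s^3$, all these agreements hold outside probability $O(s^{-k})$. The same is true of the inequalities below.

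Lemma 2.3 for $\eta_{-\varepsilon}\subseteq\eta\subseteq\eta_\varepsilon$ gives
$$\Delta_wh\ge\min(\Delta_wg_{a-\varepsilon},\Delta_wg_{a+\varepsilon})-j.$$
By (3.5), $\Delta_{w'}(g_{a+2\varepsilon}-g_{a+\varepsilon})$ has mean $\gtrsim sd$, while its fluctuations are $\lesssim s^{1/2}d$. So (3.6) at $w'$, together with $\eta_{-\varepsilon/c_0}\subseteq\eta$ between $w$ and $w'$, gives
$$\Delta_wh\le\Delta_{w'}g_{a+\varepsilon}+j+g_{a-\varepsilon/c_0}(w')-g_{a-\varepsilon/c_0}(w).$$
By (3.3) and Lemma 3.1, each stationary increment here is within $O(s^2d)$ of the corresponding increment of $\ell_a$. Thus
$$\mathbb P\big(|\Delta_wh-\ell_a(z-w)|>Cs^2d\big)\lesssim s^{-k}.$$
Larger deviations are covered by the case $s=N^{1/10}$ and the deterministic bound $O(n)$, since $N\ge n^{1/100}$. ∎

**Lemma 3.4.** *For every face $z=(x,t)$ we have $\|h(z)-\mathfrak h(z)\|_r\lesssim N(z)^{1/3}+L$. If $\operatorname{dist}(z,\mathcal C)\ge n^{0.6}$, then $h(z)=(t-x)^+$ on an overwhelming event.*

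*Proof.* First let $N(z)=O(L)$. By Proposition 2.1(1) we may assume $x\ge t$.

Regard all edges as letters, with arrows fast, and give each arrow the weight $(1-q)q^{\#\{\text{arrows after it}\}}$. These weights are proportional to the $Y_l$, so by (2.1) their means evolve like the law of a single arrow. This extends to $q=0$ by continuity. The total weight is at most $1$, and the weight after a face $y$ is $1-q^{h(y)}$.

A single arrow makes independent geometric runs and has mean speed $\kappa$. Hence
$$\mathbb P\big(h(\lceil\kappa t+u\rceil,t)>0\big)\lesssim e^{-cu^2/(t+u)}\qquad(u>0).\tag{3.7}$$
This proves the second claim.

If $t=O(L)$, the first claim is trivial. Otherwise choose $z_0=(x_0,t)$ with $t\le x_0\le x$ and $L\le N(z_0)\lesssim L$. By Lemma 3.2 at $z_0$ with $\varepsilon=1$, on an overwhelming event every arrow of $\eta$ after $z_0$ belongs to $\xi_{a(z_0)+1}$. That configuration has vertical density $O(\sqrt{L/t})$. By (3.7), only $O(\sqrt{Lt})$ columns matter. So $0\le h(z)\le h(z_0)\lesssim L$ on an overwhelming event, and also $\mathfrak h(z)\lesssim L$.

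For general $z$, let $z_i$ be a face nearest to $2^{-i}z$. While $N(z_i)\ge L$, Lemma 3.3 gives
$$\|(h-\mathfrak h)(z_i)-(h-\mathfrak h)(z_{i+1})\|_r\lesssim(2^{-i}N(z))^{1/3}.$$
Sum over $i$ and apply the first case to the last face. ∎

## 4. Localization and covariances

### 4.1. The influence of a region

For a set $B$ of vertices, let $I_B(Y)$ be the $L^2$ distance from $Y$ to its conditional expectation given the variables $U$ outside $B$. It increases with $B$. For any partition of the vertices into blocks, revealing the blocks in turn gives
$$|\operatorname{Cov}(Y,Y')|\le\sum_BI_B(Y)\,I_B(Y').\tag{4.1}$$

**Proposition 4.1.** *Let $N=N(z)\gtrsim n^{1/5}$, $1\le m\lesssim N$ and $s\ge0$. Let $B_0$ be the set of vertices with depth in $[0,m]$, and let $B_\pm=B_0\cap\{\pm X>sm^{2/3}\}$. Then*
$$I_{B_0}(h(z))\lesssim m^{1/3},\qquad I_{B_\pm}(h(z))\lesssim\chi^{-1/2}m^{1/3}(1+s)^{-k}+n^{-k}.$$
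*Moreover, erasing every arrow that enters $B_+$ changes the arrows before $z$ with probability $\lesssim\chi^{-2}(1+s)^{-k}+n^{-k}$.*

*Proof.* Resampling any subset of $B_0$ changes $h(z)$ by $O(m^{1/3})$ in $L^4$. For $m\le N/2$ this is Lemma 3.3, with $w$ next to the characteristic just below $B_0$. Otherwise it is Lemma 3.4. This gives the first bound, and lets us assume that $s$ is large.

*Step 1: a barrier.* Let $\Gamma$ consist of the faces of the quadrant that have depth in $[0,m+1]$ and lie within $\kappa+2$ columns of the line $X=\pm sm^{2/3}$. There are $O(m/\chi^2)$ of them. For a small constant $c_1$, put
$$d=s^{1/2}m^{1/3},\qquad j=\lceil d\rceil,\qquad\varepsilon=\pm c_1\min(1,sm^{-1/3}).$$
For $w\in\Gamma$, both means in (3.5) are $\gtrsim|\varepsilon|d^2\gtrsim s^{1/2}d$.

Let $\bar g$ be the centered version of $g_a$, $g_{a+\varepsilon}$ or $g_{a+2\varepsilon}$. By Lemma 3.1, $\|\Delta_w\bar g\|_r\lesssim d$ on $\Gamma$. Its increments along $\Gamma$ over a depth $2^{-i}m$ have norm $\lesssim1+2^{-i/3}d$. For $r>3$, dyadic chaining gives
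$$\Big\|\max_{w\in\Gamma}|\Delta_w\bar g|\Big\|_r\lesssim\sum_{1\le 2^i\lesssim m/\chi^2}2^{i/r}(1+2^{-i/3}d)\lesssim\chi^{-2/r}d .$$
So, outside probability $O(\chi^{-2}s^{-k})$, both $\Delta_w(g_{a+\varepsilon}-g_a)$ and $\Delta_w(g_{a+2\varepsilon}-g_{a+\varepsilon})$ are at least $3j$ throughout $\Gamma$.

Since $|\varepsilon|^3N\gtrsim\min(s^3,N)$, condition (3.4) holds at $z$ for $\varepsilon$ and $2\varepsilon$ outside probability $O(s^{-k}+n^{-k})$. The two inequalities just obtained carry it to all of $\Gamma$. Now apply (3.6) with a union bound, at a cost $O(\chi^{-2}mq^j)$. We find that $D=h-h_{2\varepsilon}$ satisfies
$$\min_\Gamma D\ge D(z)+2j\tag{4.2}$$
outside probability $O(\chi^{-2}s^{-k}+n^{-k})$.

*Step 2: discrepancies do not cross the barrier.* Consider $B_+$. Let $\eta^B\subseteq\eta$ be the configuration in which arrows are erased on entering $B_+$. It does not depend on the variables $U$ in $B_+$.

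Run the word of $\eta^B\subseteq\eta\subseteq\eta_{2\varepsilon}$ row by row from the bottom of $B_0$. Arrows erased along the bottom of $B_+$ are the initial fast letters. Each later erasure inserts a fast letter, at most once per row. Given $(\eta^B,\eta_{2\varepsilon})$, the insertions are prescribed.

The number of slow letters before a face $w$ is $D(w)$, and every fast letter is created after a face of $\Gamma$ on the current front. Thus, if $i+1$ is the smallest place where a fast letter is created, then $i\ge\min_\Gamma D$.

If a fast letter ends before $z$, the first one has place at most $D(z)+1$. Under (4.2) this is at most $i-j$. By Lemma 2.2(2), a fast letter reaches such a place with probability $\lesssim\chi^{-2}mq^j\lesssim\chi^{-2}s^{-k}$. This proves the last claim.

For $B_-$, let $\eta^B$ be obtained by filling every edge that enters a vertex of $B_-$, and use $\eta_{2\varepsilon}\subseteq\eta\subseteq\eta^B$. After the bottom row, $O(1)$ slow letters are inserted per row, and $D(w)$ counts the fast letters after $w$. By the mirror argument, $\eta$ and $\eta^B$ agree after $z$, with the same exceptional probability.

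In both cases, resampling $B_\pm$ changes $h(z)$ with probability $O(\chi^{-2}s^{-k}+n^{-k})$. Hölder's inequality and the $L^4$ bound finish the proof. ∎

### 4.2. Covariance bounds

Call $z,z'\in\mathcal C$ *comparable* if their sizes are $\gtrsim n^{1/5}$ and both $|a(z)-a(z')|$ and $|\log(t/t')|$ are $O(1)$. Their values of $\chi$ and $N$ then agree up to constant factors.

**Lemma 4.2.** *Let $y,y'$ lie in one row, with $y-o$ and $y'-o'$ comparable. Let $b\ge0$ and $\theta\in[0,1]$. Suppose that, for as long as both segments exist, $[o,y]$ lies at least $c\,(b/\chi+\theta\chi\tau)$ columns to the left of $[o',y']$ at $\tau$ rows below $y$, for a constant $c>0$. Then, with $\omega=\theta+N^{-1/3}$,*
$$|\operatorname{Cov}(h(o;y),h(o';y'))|\lesssim\chi^{-1/2}\,\omega^{-2}(1+b\omega^2)^{-2}+n^{-k}.\tag{4.3}$$

*Proof.* Divide the common rows into slabs of depth $[0,1],(1,2],(2,4],\dots$, and cut each slab midway between the segments. The remaining rows do not affect one of the two heights. Each half-slab is far from one characteristic. So (4.1) and Proposition 4.1 bound the covariance, up to $O(n^{-k})$, by a multiple of
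$$\chi^{-1/2}\sum_{m=2^i\lesssim N}m^{2/3}\big(1+bm^{-2/3}+\theta m^{1/3}\big)^{-k}.$$
The terms with $m\lesssim\omega^{-3}$ sum to $O(\omega^{-2}(1+b\omega^2)^{-k})$. Terms with $m=\lambda\omega^{-3}$ and $\lambda$ large occur only if $\theta\asymp\omega$. For them the bracket is $\gtrsim\max(\lambda,1+b\omega^2)^{1/3}$. Take $k$ large. ∎

**Corollary 4.3.** *For $z=(x,t)$ of size at least $n^{1/5}$,*
$$\sum_{z'\text{ comparable to }z}\operatorname{Cov}(\hat H(z),\hat H(z'))\lesssim\chi^{3/2}t^2\log n,\tag{4.4}$$
*and the nested $z'$ contribute only $O(\chi^{3/2}t^2)$. For compact $K\subset\mathcal C$ and $z,z'\in nK$,*
$$0\le\operatorname{Cov}(\hat H(z),\hat H(z'))\lesssim\min\big(n^{2/3},\,n^2/|z-z'|^2\big).\tag{4.5}$$

*Proof.* Put $\theta=\min(1,|z-z'|/(\chi t))$. For a crossing pair, pass to a common endpoint by Proposition 2.1(2). The slopes differ by $\asymp|z-z'|/t$, so (4.3) holds with $b=0$.

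For a nested pair, Proposition 2.1(1) lets us assume $0<x'-x\le t'-t$. The gap between the characteristics is affine in the row. It equals $x'-x$ at the top and is at least $(t'-t)/\kappa$ at the bottom of the shorter one. So (4.3) holds with $b=\chi(x'-x)$. With Lemma 2.4(2), this proves (4.5).

Comparable crossing pairs have $|z-z'|\lesssim\chi t$. They contribute
$$\lesssim\chi^{-1/2}\sum_{d\lesssim\chi t}d\,\big(N^{-1/3}+d/(\chi t)\big)^{-2}\lesssim\chi^{3/2}t^2\log n.$$
For nested pairs with $t'-t\le\chi t$, summing over $x'-x$ gives $O(\chi^{-3/2}\omega^{-4})$. Summing next over $t'-t$ gives $O(\chi^{-1/2}tN)=O(\chi^{3/2}t^2)$.

For the remaining nested pairs $\omega\asymp1$, and each $x'$ allows $O(\chi t)$ comparable values of $t'$. Their total is $O(\chi^{-1/2}t)$, which is smaller. ∎

### 4.3. A stationary queue

We use the two-class stationary measure of [Mar, ANP], and recall why it is stationary. Fix $a'<a$ in a compact set, and put $\theta=a-a'$.

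Read a front from southeast to northwest. At each vertical edge a customer arrives with probability $\rho(a')$ and, independently, a service is offered with probability $\rho(a)$. At horizontal edges use $\varphi$ in place of $\rho$. An offered service produces a departure if a customer arrives at that edge. Otherwise it does so with probability $1-q^Q$, where $Q$ is the queue length.

For both kinds of edge, $Q$ is reversible with respect to
$$\pi(j)\propto e^{-\theta j}/(q;q)_j,\qquad j\ge0.$$
By Euler's identity $\sum_j\zeta^j/(q;q)_j=1/(\zeta;q)_\infty$, the variance of $\pi$ is $\psi_q(\theta)$.

Start the queue from $\pi$. Let $\xi$ be the set of offered services, and $\xi'\subseteq\xi$ the set of departures. Time reversal exchanges arrivals and departures. So $\xi$ and $\xi'$ have the product laws of $\xi_a$ and $\xi_{a'}$.

The vertex model preserves their joint law from front to front. To check this, define operators on basis vectors by $\mathsf Ae_j=e_{j+1}$, $\mathsf De_j=(1-q^j)e_{j-1}$ and $\mathsf Ke_j=q^je_j$. They satisfy
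$$\mathsf{AD}=1-\mathsf K,\quad\mathsf{DA}=1-q\mathsf K,\quad\mathsf{KA}=q\mathsf{AK},\quad\mathsf{DK}=q\mathsf{KD}.$$
An edge that is empty, in $\xi\setminus\xi'$, or in $\xi'$ acts on the law of $Q$, up to normalization, by
$$M_0(u)=1+ue^{a'}\mathsf A,\qquad M_1(u)=ue^a\mathsf K,\qquad M_2(u)=ue^a(ue^{a'}+\mathsf D),$$
respectively. Here $u=1$ for vertical edges and $u=\kappa$ for horizontal ones. The operators $M_i(1)$ and $M_i(\kappa)$ commute. For $i>j$, expanding with the four relations and $\kappa(1-p)=1-qp$ gives
$$\begin{aligned}M_j(1)M_i(\kappa)&=p\,M_i(\kappa)M_j(1)+(1-qp)\,M_j(\kappa)M_i(1),\\ M_i(1)M_j(\kappa)&=(1-p)\,M_i(\kappa)M_j(1)+qp\,M_j(\kappa)M_i(1).\end{aligned}$$
These are the identities needed to move the front across one vertex.

Let $y_\pm=(\pm R,0)$, and let $Q_+,Q_0,Q_-$ be the queue lengths at $y_+,0,y_-$. Let $A_\pm,S_\pm,D_\pm$ count the arrivals, offered services and departures between $0$ and $y_\pm$.

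Tilting by $e^{\lambda(A_++S_+)}$ shifts $a$ and $a'$ equally on that stretch. It preserves $\pi$, and hence the law of $D_-$. Therefore $\operatorname{Cov}(D_-,A_++S_+)=0$.

Also $A_+=D_++Q_0-Q_+$ and $D_-=A_-+Q_0-Q_-$. Since $D_-$ is independent of $D_+$, and $A_-$ is independent of $(Q_0,Q_+)$,
$$-\operatorname{Cov}(S_+,D_-)=\operatorname{Cov}(Q_0-Q_+,\,Q_0-Q_-)=\psi_q(\theta)\big(1+O(e^{-c\theta^2R})\big).\tag{4.6}$$
For the last equality, note that $\pi(j)\asymp\theta e^{-\theta j}$, so the chain has conductance $\gtrsim\theta$. Its holding probabilities are bounded below, and Cheeger's inequality gives an absolute spectral gap $\gtrsim\theta^2$.

**Proposition 4.4.** *The conclusion of Theorem 1.4 holds for $h$ and for $\hat H$, for every compact $K\subset\mathcal C$.*

*Proof.* Drop the index $n$, and let $a=a(z)>a'=a(z')$. Put $Y(y)=h(-z;y)$ and $Y'(y)=h(-z';y)$. By Proposition 2.1(2), we must estimate $\operatorname{Cov}(Y(0),Y'(0))$. Fix a large $\Lambda$, and let $R=\lceil\Lambda\theta^{-2}\rceil=o(n^{2/3})$.

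The characteristic of $Y'(0)$ lies to the left of that of $Y(0)$. Moving the endpoint of $Y'$ to $y_-$, or that of $Y$ to $y_+$, separates them further. Applying Lemma 4.2 three times, with $b\asymp R$, gives
$$\operatorname{Cov}(Y(0),Y'(0))=\operatorname{Cov}\big(Y(0)-Y(y_+),\,Y'(0)-Y'(y_-)\big)+O(\theta^{-2}\Lambda^{-2}).\tag{4.7}$$

Run the stationary pair $\xi'\subseteq\xi$ in a larger box, with the same variables $U$. In the quadrant with corner $-z$, the configuration $\xi$ is a copy of $\xi_a$. Using extra boundary randomness, extend it to the coupled family of Section 3.

Take $\varepsilon=\theta^{1/2}n^{-1/6}$, so that $n^{-1/3}\ll\varepsilon\ll\theta$, and apply Lemma 3.2 with $\pm\varepsilon$ at $0$ and $y_+$. With probability tending to one, both $Y(0)-Y(y_+)$ and $S_+$ lie between the arrow counts of $\xi_{a-\varepsilon}$ and $\xi_{a+\varepsilon}$ on this stretch. These counts differ by $O(\varepsilon R)=o(\theta^{-1})$ in mean. Hence
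$$\theta\,\big(Y(0)-Y(y_+)-S_+\big)\to0$$
in probability. The convergence also holds in $L^2$, by Lemmas 3.1 and 3.3. In the same way, $\theta\,(Y'(0)-Y'(y_-)+D_-)\to0$ in $L^2$.

The variables $S_+$ and $D_-$ have standard deviation $O(\sqrt\Lambda\,\theta^{-1})$. So the covariance on the right of (4.7) equals the quantity in (4.6) up to $o(\theta^{-2})$. Since $\psi_q(\theta)\asymp\theta^{-2}$, it remains to let $\Lambda\to\infty$. ∎

### 4.4. The wall

Call $z=(x,t)\in[0,n]^2$ *good* if
$$N(z)\ge n^{1/5},\qquad\mathfrak h(z)\le n-x-\sqrt n,\qquad\max(x,t)\le n-n^{0.7}.$$

**Proposition 4.5.** *If $z$ is good, then $H_n(z)=\hat H(z)$ on an overwhelming event. The sum of $\|H_n(z)-\mathbb EH_n(z)\|_2$ over all other $z$ is $o(n^2)$.*

*Proof.* Let $\eta^*$ be the configuration in which arrows are erased when they reach the wall. Let $H^*$ be $t$ minus the number of its arrows that leave the top row in columns $\le x$. Then $H^*\ge\hat H(z)$.

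For good $z$, the wall lies in the set $B_+$ of Proposition 4.1 with $m=N$ and $s=n^{0.01}$. So $H^*=\hat H(z)$ on an overwhelming event.

The configuration with the wall lies between $\eta^*$ and the full configuration in the triangle. The associated word starts with $n-t$ slow letters, and each erasure appends a fast letter at its end. We may regard these fast letters as present from the start.

Put $j=\lceil\log^2n\rceil$. By Lemma 2.2(2) and its mirror, on an overwhelming event the final word is slow in places $\le n-t-j$ and fast in places $>n-t+j$. Exactly $x-t+H^*$ letters precede the face $(x,n)$. Consequently $H_n(z)\ge\min(H^*,n-x-j)$, and
$$H_n(z)=H^*\ \text{ if }H^*\le n-x-j,\qquad H_n(z)=n-x\ \text{ if }H^*\ge n-x+j .$$
With Lemma 3.4, this proves the first claim.

Using also Lemma 2.4(3) and $(t-x)^+\le H_n(z)\le n-x$, we get
$$\|H_n(z)-\min(\mathfrak h(z),n-x)\|_2\lesssim n^{1/3}\quad\text{for all }z.$$
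The same facts show that $H_n(z)$ is constant on an overwhelming event if $\mathfrak h(z)\ge n-x+\sqrt n$ or $\operatorname{dist}(z,\mathcal C)\ge n^{0.6}$.

Every other $z$ that is not good is of one of three kinds.

- It is within $O(n^{0.6})$ of $\partial\mathcal C$. There are $O(n^{1.6})$ such points.
- It lies in $\mathcal C$ and $|\mathfrak h(z)+x-n|\le\sqrt n$. There are $O(n^{1.5})$ such points, because $\mathfrak h+x$ has derivative at least $1$ in the direction $(1,1)$.
- It lies in $\mathcal C$, with $\mathfrak h(z)\le n-x$ and $\max(x,t)>n-n^{0.7}$. Then also $\mathfrak h(t,x)\le n-t$, so $N(z)\lesssim n^{0.7}$ and $z$ is within $O(n^{0.85})$ of $\partial\mathcal C$. There are $O(n^{1.55})$ such points.

The sum is therefore $O(n^{1.6+1/3})=o(n^2)$. ∎

For compact $K\subset\mathcal L$ and large $n$, every point of $nK$ is good. Propositions 4.4 and 4.5 thus prove Theorem 1.4.

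## 5. Gaussian fluctuations

### 5.1. The variance

For an array $(f_z)$ supported on good points, put
$$S(f)=n^{-2}\sum_zf_z\big(\hat H(z)-\mathbb E\hat H(z)\big).$$
Divide the good points into pieces $\{2^{-i-1}n<t\le2^{-i}n,\ l\le a(z)<l+1\}$. By (4.4), the covariance matrix on such a piece has operator norm $\lesssim4^{-i}e^{-3|l|/2}n^2\log n$. The triangle and Cauchy–Schwarz inequalities give
$$\operatorname{Var}S(f)\lesssim\log n\cdot n^{-2}\sum_zf_z^2.\tag{5.1}$$

By Proposition 4.5, $F_n(f)$ differs by $o(1)$ in $L^2$ from $S$ applied to the cell averages of $f$ at good points. By (5.1), we may then approximate $f\mathbf 1_{\mathcal L}$ in $L^2$. So it suffices to prove Theorem 1.2 with $F_n(f)$ replaced by $S=S(f)$, where $f_z=f(z/n)$ and $f$ is continuous with compact support $K\subset\mathcal L$. From now on, constants may depend on $f$.

Fix $z=(x,t)\in nK$, and sum $\operatorname{Cov}(\hat H(z),\hat H(z'))$ over $z'$ in the dilation by $n$ of a compact neighborhood of $K$. By Corollary 4.3, nested points contribute $O(n^2)$. By (4.5), crossing points outside the range
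$$n^{2/3}\log n\le|z-z'|\le n/\log n$$
contribute $O(n^2\log\log n)$.

Within this range, Proposition 4.4 and (3.1) give, uniformly,
$$\operatorname{Cov}(\hat H(z),\hat H(z'))\sim\theta^{-2}\sim4(\varphi-\rho)^2\Big(\frac{|x-x'|}x+\frac{|t-t'|}t\Big)^{-2}.$$
The sum over each of the two crossing quadrants is $\sim4(\varphi-\rho)^2xt\cdot\frac13\log n$. By (3.2), their total is $\sim n^2W(z/n)\log n$. Since $f$ is uniformly continuous,
$$\operatorname{Var}S=\Big(\iint f^2W+o(1)\Big)\log n.\tag{5.2}$$

### 5.2. Reduction to independent slabs

Fix $\varepsilon\in(0,1/10)$, and put
$$\delta=n^{-\varepsilon},\qquad\alpha=\varepsilon/1000,\qquad w_n=n^{2/3+\alpha}.$$
The *tube* of $z\in nK$ is the set of vertices within $w_n$ columns of the segment from $(0,n-t)$ to $(x,n)$. Let $H^\circ(z)$ be the conditional expectation of $\hat H(z)$ given the variables $U$ in its tube. By Proposition 4.1, $\|H^\circ(z)-\hat H(z)\|_r\lesssim n^{-k}$. Let $S^\circ$ be $S$ with $H^\circ$ in place of $\hat H$.

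We use the Hoeffding decomposition. A square-integrable function of the variables $U$ is an orthogonal sum of components indexed by sets of vertices. Conditioning on the variables in a set keeps the components indexed by its subsets.

**Lemma 5.1.** *The rows can be divided into $O(1/\delta)$ slabs of at most $\delta n$ rows with the following property. If $Y_i$ is the conditional expectation of $S^\circ$ given the variables in the $i$-th slab, then for large $n$*
$$\Big\|S^\circ-\sum_iY_i\Big\|_2^2\le C\varepsilon\log n,$$
*with $C$ independent of $\varepsilon$.*

*Proof.* Let $\Pi$ project onto the components whose index sets meet two rows at least $\delta^2n$ apart. Then $\Pi H^\circ(z)$ and $\Pi H^\circ(z')$ are orthogonal unless the two tubes meet in two such rows. That forces $|z-z'|\le\lambda:=C'w_n/\delta^2$.

Cut $nK$ into squares of side $\lambda$, and let $S^\circ_Q$ be the part of $S^\circ$ coming from a square $Q$. Only neighboring squares interact, so (4.5) gives
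$$\|\Pi S^\circ\|_2^2\lesssim\sum_Q\operatorname{Var}S^\circ_Q\lesssim1+\log(\lambda/n^{2/3})\lesssim\varepsilon\log n.$$

Now take slabs of $\lfloor\delta n\rfloor$ rows with a uniformly random offset. Each remaining index set is split by a slab boundary with probability $O(\delta)$. For some offset, the split components therefore have total variance $O(\delta\log n)=o(1)$. ∎

**Lemma 5.2.** *For $r\ge1/\alpha$, we have $\|Y_i\|_r\lesssim\delta^{1/20}$ uniformly in $i$.*

*Proof.* Let the slab consist of the rows in $(s_1,s_2]$, and put
$$G_z=\mathbb E[H^\circ(z)\mid\mathcal F_{s_2}]-\mathbb E[H^\circ(z)\mid\mathcal F_{s_1}].$$
This variable is centered and depends only on the tube of $z$. Since $Y_i$ is a conditional expectation of $n^{-2}\sum_zf_zG_z$, it suffices to bound that sum.

*One point.* Resampling the slab changes the step height at any face of row $s_2$ by $O((\delta n)^{1/3})$ in $L^r$. This follows from Lemma 3.4 if the face has size less than $L$ or lies at most $2\delta n$ rows above the corner. Otherwise it follows from Lemma 3.3. Taking the maximum over the row and using Lemma 2.4(1), we obtain
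$$\|G_z\|_r\lesssim n^\alpha(\delta n)^{1/3}.\tag{5.3}$$

*Two points.* By Lemma 2.4(2) and (4.5), $|\mathbb EG_zG_{z'}|\lesssim n^2/|z-z'|^2$. By the Hoeffding decomposition, this expectation vanishes unless the tubes meet inside the slab.

If they do meet there and $|z-z'|\le d$, then with $\tau=n-s_2$,
$$|x(1-\tau/t)-x'(1-\tau/t')|\lesssim w_n+\delta d.$$
For $\tau\le t$, the derivative of $x(1-\tau/t)$ in the direction $(1,1)$ is at least $1/\kappa$ in $\mathcal C$. So there are $O(d\,(w_n+\delta d))$ such points $z'$.

Use (5.3) for $|z-z'|\le w_n\delta^{-1/6}$, and sum dyadically over larger distances. This gives
$$\sum_{z'}|\mathbb EG_zG_{z'}|\lesssim n^{2+4\alpha}\delta^{1/3}+n^2(\delta^{1/6}+\delta\log n)\lesssim n^2\delta^{1/6}.$$
Hence, for every square $Q$ of side $\lambda$, the sum $G_Q=\sum_{z\in Q}f_zG_z$ satisfies
$$\|G_Q\|_2\lesssim\lambda\,n\,\delta^{1/12}.\tag{5.4}$$

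*Higher moments.* Let $J=\lceil n^\alpha\rceil$ and $\lambda_l=\lceil w_n\rceil J^l$. Let $\mu_l$ be the maximum of $\|G_Q\|_r/\lambda_l$ over squares of side $\lambda_l$. By (5.3), $\mu_0\lesssim n\delta^{1/12}$.

Cut a square of side $\lambda_{l+1}$ into $J^2$ squares of side $\lambda_l$. Two of them on a common diagonal of direction $(1,1)$ have disjoint tubes once their indices differ by a large constant. The $J^2$ sums thus fall into $O(J)$ families, each consisting of at most $J$ independent centered variables. Rosenthal's inequality within each family, together with (5.4), gives
$$\mu_{l+1}\lesssim J^{1/2}n\,\delta^{1/12}+J^{1/r}\mu_l .$$
After at most $1/\alpha$ steps, one square of side at most $nJ$ covers $nK$. Therefore
$$\Big\|n^{-2}\sum_zf_zG_z\Big\|_r\lesssim n^{1/r+2\alpha}\delta^{1/12}\le\delta^{1/20}.\qquad∎$$

### 5.3. Main theorem

*Proof of Theorem 1.2.* By Section 5.1 it suffices to treat $S$, whose variance is given by (5.2). Let $V=\iint f^2W$, and fix $\varepsilon$.

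The variables $Y_i$ of Lemma 5.1 are independent and centered. By Lemma 5.2,
$$\sum_i\mathbb E|Y_i|^r\lesssim\delta^{r/20-1}\to0.$$
By Lyapunov's theorem, every subsequential limit of $\sum_iY_i/\sqrt{\log n}$ is a centered Gaussian. By Lemma 5.1 and (5.2), its standard deviation is $\sqrt V+O(\sqrt\varepsilon)$.

Lemma 5.1 also shows that $S/\sqrt{\log n}$ is within $O(\sqrt\varepsilon)$ of this normalized sum in $L^2$. Letting $\varepsilon\to0$ gives $S/\sqrt{\log n}\Rightarrow\mathcal N(0,V)$. ∎
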